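\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Prin}{Prin}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\G}{G}
\newcommand{\U}{\mathcal U}
\newcommand{\FF}{\mathcal F}
\newcommand{\wh}{\widehat}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\claim}[2]{\smallskip\noindent\textbf{Claim #1.} \textsl{#2}\par\smallskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{THE STAR CLASS GROUP OF AN ARBITRARY PULLBACK}
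\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13C20, 13A15, 13G05}
\keywords{Class group, star operation, pullback, localizing system, Mayer--Vietoris sequence.}

\begin{abstract}
Let $M$ be a nonzero ideal of an integral domain $T$, let $\varphi:T\to T/M$ be the projection, and let $R=\varphi^{-1}(D)$, where $D$ is a proper subring of $T/M$. For every star operation $\ast$ on $R$, we describe $\Cl^\ast(R)$ by patching and place it in an exact Mayer--Vietoris sequence. If $M$ is maximal, with residue field $k$, the sequence becomes
$0\to k^\bullet/\varphi(\U(T))\U(D)\to\Cl^\ast(R)\to\Cl^{\ast_\varphi}(D)\oplus\Cl^{(\ast)_T}(T)\to0$.
This extends a theorem of Fontana and Park, who assumed that $M$ is maximal, that $k$ is the quotient field of $D$, that $\ast$ has finite type, and that the first group in the sequence is trivial. We show that every extension of abelian groups of this shape occurs. For the $t$-- and $v$--operations, all the terms are described by means of $T$, $M$ and $D$ alone.
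\end{abstract}

\maketitle

\section{Introduction and background results}

To a star operation $\ast$ on an integral domain $R$, D.~F. Anderson \cite{a} attached a class group $\Cl^\ast(R)$. The identity operation $d$ gives the Picard group. The $t$--operation gives the class group of Bouvier and Zafrullah \cite{bz}, which for a Krull domain is the divisor class group. The largest of these groups belongs to the $v$--operation, which in general is not of finite type.

For pullbacks, the Picard group is governed by the Mayer--Vietoris sequence of Milnor and Bass (\cite[\S2]{m}, \cite[Chapter IX, \S5]{b}), which needs no hypothesis on the conductor. The other class groups have been computed under various restrictions. For the $t$--class group, see Anderson and Ryckaert \cite{ar} and Fontana and Gabelli \cite{fg} when the conductor is a maximal ideal, and Anderson, El Baghdadi and Kabbaj \cite{aek} for rings $A+XB[X]$. Related exact sequences are known for weakly Krull Mori domains \cite[Proposition 5.4]{gkr} and for singular surfaces \cite[Section 4]{hp}.

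We work in the following setting.

\smallskip
\noindent$(\Diamond)$ \textsl{$T$ is an integral domain with quotient field $K$, $M$ is a nonzero ideal of $T$, $\varphi:T\to E:=T/M$ is the projection, $D$ is a proper subring of $E$, and $R:=\varphi^{-1}(D)$:}
$$
\begin{array}{ccc}
R&\longrightarrow&D\\
\Big\downarrow&&\Big\downarrow\\
T&\stackrel{\varphi}{\longrightarrow}&E.
\end{array}
$$
The rings $D$ and $E$ may have zero divisors. As in \cite{fp}, the pullback is \emph{of type $(\square)$} if $M$ is maximal, in which case we write $k$ for $E$. It is \emph{of type $(\square^+)$} if, in addition, $k$ is the quotient field of $D$. We write $\U(A)$ for the unit group of a ring $A$, and $k^\bullet$ for $\U(k)$.

The result closest to ours is due to Fontana and Park \cite[Theorem 2.17]{fp}. They consider a pullback of type $(\square^+)$ such that
\begin{equation}\tag{U}
k^\bullet=\varphi(\U(T))\,\U(D).
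\end{equation}
For $\ast$ of finite type they obtain a split exact sequence
\begin{equation}\label{eq:fp}
0\to\Cl^{\ast_\varphi}(D)\stackrel{\alpha}{\longrightarrow}\Cl^\ast(R)\stackrel{\beta}{\longrightarrow}\Cl^{(\ast)_T}(T)\to0,
\end{equation}
where $\alpha[F]=[\varphi^{-1}(F)]$, $\beta[H]=[HT]$, and the operations $\ast_\varphi$ and $(\ast)_T$ are recalled below. They treat arbitrary star operations when $T$ is quasilocal \cite[Theorem 2.6]{fp}.

Our purpose is to remove all of these hypotheses, including the maximality of $M$. For every pullback of type $(\Diamond)$ and every star operation $\ast$ on $R$, we prove that
$$
\U(\wh T)\times\U(\wh D)\to\U(\wh E)\to\Cl^\ast(R)\to\Cl^\ast(D)\oplus\Cl^\ast(T)\to\Cl^\ast(E)
$$
is exact (Theorem \ref{th:mv}). Here the hat denotes localization at the ideals $I$ of $R$ with $I^\ast=R$, and the last three groups are the corresponding relative Picard groups. The localization cannot be omitted (Example \ref{ex:poly}). In type $(\square)$, however, it leaves the rings unchanged, and we obtain a short exact sequence involving the groups of Fontana and Park (Theorem \ref{th:max}). It follows that \eqref{eq:fp} is split exact under (U) alone, and that the local class group decomposes with no hypothesis at all (Corollaries \ref{cor:split} and \ref{cor:local}). Without (U), every extension of abelian groups compatible with the short exact sequence occurs (Theorem \ref{th:real}). We end by making the terms explicit for $t$ and $v$.

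The patching method is Milnor's; Gabber and Ramero \cite[Section 3.4]{gr} give a version for almost modules. Picard groups relative to a localizing system are studied by Van Oystaeyen and Verschoren \cite{vv}. Since $\ast$ need not have finite type, we cannot argue at maximal $\ast$--ideals, and we check the $\ast$--invertibility of a patched ideal directly.

\bigskip
\centerline{* * * * *}
\bigskip

For star operations we follow \cite[Sections 32 and 34]{g}. Let $\star$ be a star operation on a domain $A$. The group of $\star$--invertible $\star$--ideals is denoted by $\Inv^\star(A)$, or by $\Inv(A)$ if $\star=d$. We set $\Cl^\star(A):=\Inv^\star(A)/\Prin(A)$ and $\G^\star(A):=\Cl^\star(A)/\Pic(A)$. If $(JJ^{-1})^\star=A$, then $J^v\subseteq(J^vJ^{-1}J)^\star\subseteq J^\star\subseteq J^v$. Hence, as a group,
\begin{equation}\label{eq:inv}
\Inv^\star(A)=\{J\in\Inv^v(A)\mid (JJ^{-1})^\star=A\}.
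\end{equation}
In a pullback of type $(\square)$, a star operation $\ast$ on $R$ induces star operations on $D$ and on $T$ by the formulas
$$
F^{\ast_\varphi}:=\varphi\big(\varphi^{-1}(F)^\ast\big),\qquad J^{(\ast)_T}:=J^\ast\cap J^{v_T}
$$
(see \cite{fp0} and \cite{fp}).

Now fix a domain $R$ with quotient field $K$ and a star operation $\ast$ on $R$. The set $\FF$ of nonzero ideals $I$ of $R$ with $I^\ast=R$ is a localizing system, or Gabriel topology \cite{fh}. Call an $R$--module \emph{null} if each of its elements is killed by a member of $\FF$. A submodule is \emph{dense} if the quotient by it is null. A \emph{$\ast$--isomorphism} is a homomorphism with null kernel and cokernel. Thus an ideal of a (commutative) $R$--algebra $A$ is dense if and only if it contains $IA$ for some $I\in\FF$.

We write $\wh X$ for the module of quotients $X_\FF$. Facts (a)--(c) below are standard \cite[Chapters VI, IX and X]{s}, and (d) and (e) follow from them.

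\begin{enumerate}
\item[(a)] Submodules, quotients, extensions and direct sums of null modules are null.

\item[(b)] The functor $X\mapsto\wh X$ is left exact, the natural map $X\to\wh X$ is a $\ast$--isomorphism, and $\wh f$ is bijective if and only if $f$ is a $\ast$--isomorphism. A module $Y$ is \emph{closed} if $Y\to\wh Y$ is bijective. Each $\wh X$ is closed. If $Y$ is closed, it has no nonzero null submodule, each map $X\to Y$ factors uniquely through $\wh X$, and for $X\subseteq Y$ we have
$$\wh X=\{y\in Y\mid Iy\subseteq X\text{ for some }I\in\FF\}.$$

\item[(c)] If $A$ is an $R$--algebra and $X$ is an $A$--module, then $\wh A$ is an $A$--algebra and $\wh X$ is an $\wh A$--module. The dense ideals of $A$ form a localizing system, and $\wh X$ is also the module of quotients of $X$ with respect to that system. Moreover, $\Hom_A(\wh A,\wh A)=\wh A$.

\item[(d)] Tensoring over $A$ preserves $\ast$--isomorphisms. Indeed, if $X$ is null, then $\Tor_i^A(X,Y)$ is a subquotient of a direct sum of copies of $X$, and so is null.

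\item[(e)] If $IA=A$ for all $I\in\FF$, then null $A$--modules are zero, so all $A$--modules are closed. In particular $K$ is closed, and then so is every $\ast$--ideal of $R$, by (b).
\end{enumerate}

For $A$--modules $X$ and $Y$, set $X\boxtimes_AY:=(X\otimes_AY)^\wedge$. By (d), this is an associative and commutative product on closed $A$--modules, with unit $\wh A$. A \emph{$\ast$--line over $A$} is a closed $A$--module $P$ such that $P\boxtimes_AP'\cong\wh A$ for some closed $P'$. We denote by $\Cl^\ast(A)$ the group of isomorphism classes of $\ast$--lines. It depends only on $A$ and its dense ideals, and it equals $\Pic(A)$ in case (e).

A map of $R$--algebras $A\to B$ induces a homomorphism $\Cl^\ast(A)\to\Cl^\ast(B)$, given by
$$P\mapsto P_B:=(P\otimes_AB)^\wedge=P\boxtimes_A\wh B.$$
The image of $p\in P$ in $P_B$ is written $p_B$. For closed $X$ and $Y$, the kernel of $X\otimes_AY\to X\otimes_{\wh A}Y$ is generated by the elements $ax\otimes y-x\otimes ay$ with $a\in\wh A$, and so is null. Hence $A$ and $\wh A$ have the same $\ast$--lines, and $\Cl^\ast(A)=\Cl^\ast(\wh A)$.

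Kernels and fibre products of closed modules are closed, by left exactness. This gives one more fact.

\begin{enumerate}
\item[(f)] If $P$ is a $\ast$--line, then $P\boxtimes_A-$ is a self-equivalence of the category of closed $A$--modules. It therefore preserves injective maps and fibre products.
\end{enumerate}

The next lemma shows that our two uses of the symbol $\Cl$ agree.

\begin{lemma}\label{le:dom}
Let $A$ be an $R$--algebra that is closed and is an integral domain. Then $J\mapsto\wh J$ is a star operation on $A$, its class group is $\Cl^\ast(A)$, and
$$
\Cl^\ast(A)=\{[J]\in\Cl^v(A)\mid JJ^{-1}\text{ is dense in }A\}.
$$
In particular, if $\star$ is a star operation on $A$ such that the dense ideals are the nonzero ideals $N$ with $N^\star=A$, then $\Cl^\ast(A)=\Cl^\star(A)$. This applies to $A=R$ and $\star=\ast$.
\end{lemma}

\begin{proof}
Since $A$ is closed, $IA\ne0$ for $I\in\FF$. So the quotient field $Q$ of $A$ is closed by (e), and $\sigma:J\mapsto\wh J$ is a star operation by (b).

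Let $J,J'\in\Inv^\sigma(A)$. For $x\in J$ and $y\in J^{-1}$ we have, in $J\otimes_AJ'$,
$$xy\sum x_i\otimes x_i'=x\otimes y\sum x_ix_i'.$$
Thus the dense ideal $JJ^{-1}$ kills the kernel of $J\otimes_AJ'\to JJ'$, and multiplication induces an isomorphism $J\boxtimes_AJ'\cong(JJ')^\sigma$. We obtain an injective homomorphism $\Cl^\sigma(A)\to\Cl^\ast(A)$.

Conversely, let $P$ and $P'$ be closed, with $P\boxtimes_AP'\cong A$. By (f), applied to multiplication by nonzero elements of $A$, both modules are torsion-free. Tensoring the $\ast$--isomorphism $P\otimes_AP'\to A$ with $Q$ shows that they have rank one. So we may take $P,P'\subseteq Q$. The pairing is then $(x,x')\mapsto cxx'$ for some $c\in Q^\bullet$, and its image $cPP'$ is dense in $A$. Hence $P\in\Inv^\sigma(A)$. The remaining assertions follow from \eqref{eq:inv}.
\end{proof}

\section{Main results}

Throughout this section, $R$ comes from a pullback of type $(\Diamond)$ and $\ast$ is an arbitrary star operation on $R$. Localize the inclusion $D\subseteq E$ and the exact sequence $0\to R\to T\oplus D\to E$. This gives $\wh D\subseteq\wh E$ and
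\begin{equation}\label{eq:fibre}
R=\wh T\times_{\wh E}\wh D=\wh\varphi^{\,-1}(\wh D)\subseteq\wh T\subseteq K.
\end{equation}
The map $\wh\varphi:\wh T\to\wh E$ need not be surjective.

A \emph{patching datum} is a triple $(J,P,h)$, where $J$ is a $\ast$--line over $T$, $P$ is a $\ast$--line over $D$, and $h:P_E\to J_E$ is an $E$--isomorphism. An isomorphism of data is a pair of isomorphisms compatible with the third components. Under $\boxtimes$, the isomorphism classes form a commutative monoid $\mathcal P$ with identity $(\wh T,\wh D,1)$. Set
$$
\Gamma(J,P,h):=\{(x,p)\in J\times P\mid x_E=h(p_E)\}.
$$

\begin{theorem}\label{th:patch}
The homomorphism $\rho:\Cl^\ast(R)\to\mathcal P$, $[H]\mapsto[(H_T,H_D,\mathrm{id}_{H_E})]$, is an isomorphism. Its inverse is induced by $\Gamma$.
\end{theorem}

\begin{proof}
By (f) and \eqref{eq:fibre}, every $\ast$--line $H$ over $R$ satisfies $H\cong H_T\times_{H_E}H_D$. Thus $\Gamma\rho$ is the identity. It remains to take a datum $(J,P,h)$ and show that $H:=\Gamma(J,P,h)$ is a $\ast$--line whose image under $\rho$ is this datum.

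By Lemma \ref{le:dom}, we may assume that $J$ is a fractional ideal of $\wh T$. Put $J':=(\wh T:J)$, so that multiplication induces $J\boxtimes_TJ'\cong\wh T$. Choose a $\ast$--line $P'$ and an isomorphism $P\boxtimes_DP'\cong\wh D$, written $p\otimes p'\mapsto\langle p,p'\rangle$. Since $P_E\cong J_E$, there is an isomorphism $h':P'_E\to J'_E$. Then $h\boxtimes h'$ is an automorphism of $\wh E$, that is, a unit. Dividing $h'$ by this unit, we may assume that $h\boxtimes h'=1$. Put $H':=\Gamma(J',P',h')$.

By (f), applied to $\wh D\subseteq\wh E$, the maps $P\to P_E$ and $P'\to P'_E$ are injective. The first projections therefore identify $H$ and $H'$ with closed $R$--submodules of $K$ such that
$$MJ\subseteq H\subseteq J,\qquad MJ'\subseteq H'\subseteq J'.$$
Let $\pi:H\to P$ and $\pi':H'\to P'$ be the second projections. The equality $h\boxtimes h'=1$ gives
\begin{equation}\label{eq:pair}
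\wh\varphi(xx')=\langle\pi(x),\pi'(x')\rangle\in\wh D\qquad(x\in H,\ x'\in H').
\end{equation}
By \eqref{eq:fibre}, $N:=HH'$ is a nonzero ideal of $R$.

\claim{1}{$(N+M)^\ast=R$.}

The map $J\to J\otimes_TE$ is onto, so the cokernel of $J\to J_E$ is null. The map $p\mapsto h(p_E)$ embeds $P/\pi(H)$ in this cokernel. Hence $\pi(H)$ is dense in $P$, and likewise $\pi'(H')$ is dense in $P'$. Since $\FF$ is closed under products, the image of $H\otimes_RH'$ in $P\otimes_DP'$ is dense. By \eqref{eq:pair}, $\wh\varphi(N)$ is dense in $\wh D$. The kernel of
$$R/(N+M)=D/\varphi(N)\longrightarrow\wh D/\wh\varphi(N)$$
is a quotient of the null module $\Ker(D\to\wh D)$. Therefore $R/(N+M)$ is null.

\claim{2}{$N^\ast=R$.}

Since $1\in(JJ')^\wedge$, some $I\in\FF$ is contained in $JJ'$. Then $M^2I\subseteq(MJ)(MJ')\subseteq N$, so $M^2\subseteq N^\ast$. Thus $(N+M)^2\subseteq N^\ast$, and Claim 1 gives $N^\ast=R$.

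By Lemma \ref{le:dom}, $H$ and $H'$ are $\ast$--lines, and multiplication induces $H\boxtimes_RH'\cong R$.

\claim{3}{The maps $f:H_T\to J$ and $g:H_D\to P$ induced by the projections are isomorphisms.}

Let $g':H'_D\to P'$ be induced by $\pi'$. Both $H_D\boxtimes_DH'_D$ and $P\boxtimes_DP'$ are identified with $\wh D$, and by \eqref{eq:pair} the map $g\boxtimes g'$ becomes the identity. Now
$$
g\boxtimes g'=(g\boxtimes1_{P'})\circ(1_{H_D}\boxtimes g')=(1_P\boxtimes g')\circ(g\boxtimes1_{H'_D}).
$$
So $g\boxtimes1_{P'}$ has a right inverse and $g\boxtimes1_{H'_D}$ has a left inverse. As $P'$ and $H'_D$ are $\ast$--lines, (f) shows that $g$ has a right inverse and a left inverse. The same argument, with multiplication as the pairing, applies to $f$.

Finally, $f_E=h\circ g_E$, because both maps send $x_E\in H_E$ to $x_E\in J_E$ for each $x\in H$. Hence $(f,g)$ is an isomorphism of data from $(H_T,H_D,\mathrm{id})$ to $(J,P,h)$.
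\end{proof}

\begin{theorem}\label{th:mv}
For every pullback of type $(\Diamond)$ and every star operation $\ast$ on $R$, the sequence
\begin{multline*}
1\to\U(R)\to\U(\wh T)\times\U(\wh D)\to\U(\wh E)\stackrel{\delta}{\longrightarrow}\Cl^\ast(R)\\
\stackrel{(\gamma,\beta)}{\longrightarrow}\Cl^\ast(D)\oplus\Cl^\ast(T)\longrightarrow\Cl^\ast(E)
\end{multline*}
is exact. The maps are, in order,
$$r\mapsto(r,\wh\varphi(r)),\qquad (a,b)\mapsto\wh\varphi(a)b^{-1},\qquad \delta(u)=[\wh\varphi^{\,-1}(u\wh D)],$$
$$(\gamma,\beta)[H]=([H_D],[H_T]),\qquad ([P],[J])\mapsto[J_E]-[P_E].$$
\end{theorem}

\begin{proof}
Exactness at the first two groups follows from \eqref{eq:fibre}. Identify $\Cl^\ast(R)$ with $\mathcal P$ by Theorem \ref{th:patch}. Then $\delta(u)$ is the class of $(\wh T,\wh D,u)$, so $\delta$ is a homomorphism. An isomorphism from $(\wh T,\wh D,1)$ to this datum is a pair $(a,b)\in\U(\wh T)\times\U(\wh D)$ with $\wh\varphi(a)=ub$. This proves exactness at $\U(\wh E)$.

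A datum has trivial first and second components if and only if it is isomorphic to some $(\wh T,\wh D,u)$. This proves exactness at $\Cl^\ast(R)$. Lastly, $J$ and $P$ are the components of a datum if and only if $J_E\cong P_E$.
\end{proof}

\begin{remark}
\textbf{(1)} For $\ast=d$ we have $\FF=\{R\}$, and Theorem \ref{th:mv} is the classical sequence for Picard groups.

\textbf{(2)} No member of $\FF$ is contained in $M$, because $M$ lies in the proper divisorial ideal $(R:T)$ of $R$. If $M$ is prime in $T$, the quotient fields of $D$ and $E$ are therefore closed. Hence $\wh T$, $\wh D$ and $\wh E$ are overrings of $T$, $D$ and $E$. By Lemma \ref{le:dom}, the last three groups of the sequence are then ordinary star class groups of these overrings.
\end{remark}

We next identify the terms and the maps when $M$ is maximal.

\begin{lemma}\label{le:max}
\begin{enumerate}
\item[(1)] If $IE=E$ for all $I\in\FF$, then $T$, $D$ and $E$ are closed and $\Cl^\ast(E)=\Pic(E)$. This is the case in type $(\square)$.
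\item[(2)] In type $(\square)$, $\Cl^\ast(D)=\Cl^{\ast_\varphi}(D)$ and $\Cl^\ast(T)=\Cl^{(\ast)_T}(T)$.
\item[(3)] In type $(\square)$, $H_T\cong HT$ for all $H\in\Inv^\ast(R)$. Every class has a representative $H\subseteq R$ with $H\not\subseteq M$, and then $H_D\cong\varphi(H)^{v_D}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (e), $\wh E=E$ and $\Cl^\ast(E)=\Pic(E)$. By \eqref{eq:fibre}, $\varphi^{-1}(\wh D)\subseteq R$, so $\wh D=D$. Also $\wh T=T+\Ker\wh\varphi$ and $\Ker\wh\varphi\subseteq R$, so $\wh T=T$. In type $(\square)$, the ideal $M=(R:T)$ is divisorial in $R$. Thus $I\not\subseteq M$ and $Ik=k$ for all $I\in\FF$.

(2) We apply Lemma \ref{le:dom}. An ideal $\fa$ of $D$ is dense if and only if $\varphi^{-1}(\fa)^\ast=R$, that is, if and only if $\fa\ne0$ and $\fa^{\ast_\varphi}=D$.

Let $N$ be a nonzero ideal of $T$ and put $I:=N\cap R$. If $N$ is dense, then $I\in\FF$. Hence $T\subseteq(IT)^\ast\subseteq N^\ast$ and $(T:N)\subseteq\wh T=T$, so $N^{(\ast)_T}=T$. Conversely, suppose that $N^{(\ast)_T}=T$. Then $1\in N^\ast$, so $N\not\subseteq M$. Write $1=n+m$ with $n\in N$ and $m\in M$. We have $n=1-m\in I$ and $m\in mN^\ast=(mN)^\ast\subseteq I^\ast$. Thus $I\in\FF$ and $N$ is dense.

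(3) As in the proof of Lemma \ref{le:dom}, $HH^{-1}$ kills the kernel of $H\otimes_RT\to HT$. So $H_T\cong J:=(HT)^\wedge$. We have $MJ\subseteq\wh H=H$ and $H^{-1}J\subseteq\wh T=T$. Since $HH^{-1}\not\subseteq M$, it follows that $J=(M+HH^{-1}T)J\subseteq HT$.

Multiplying $H$ by a suitable element of $H^{-1}$ gives a representative as stated. For it, $\varphi$ induces a nonzero map $H_D\to D$. This map is injective, since $H_D$ is torsion-free of rank one. Its image $\varphi(H)^\wedge$ is a $\ast$--line, hence divisorial, and so it equals $\varphi(H)^{v_D}$.
\end{proof}

By (3), $\beta$ and $\gamma$ extend the maps with the same names in \cite{fg} and \cite{fp}.

\begin{theorem}\label{th:max}
For every pullback of type $(\square)$ and every star operation $\ast$ on $R$, the sequence
\begin{equation}\label{eq:ses}
0\to\frac{k^\bullet}{\varphi(\U(T))\,\U(D)}\stackrel{\delta}{\longrightarrow}\Cl^\ast(R)\stackrel{(\gamma,\beta)}{\longrightarrow}\Cl^{\ast_\varphi}(D)\oplus\Cl^{(\ast)_T}(T)\to0
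\end{equation}
is exact, where $\delta$ is induced by $u\mapsto[\varphi^{-1}(uD)]$.
\end{theorem}

\begin{proof}
Combine Theorem \ref{th:mv} with Lemma \ref{le:max} and $\Pic(k)=0$.
\end{proof}

\begin{corollary}\label{cor:split}
For a pullback of type $(\square)$ and any star operation $\ast$ on $R$, the following are equivalent:
\begin{enumerate}
\item[(i)] condition {\rm(U)} holds;
\item[(ii)] $(\gamma,\beta)$ is an isomorphism;
\item[(iii)] $\alpha$ is well defined and \eqref{eq:fp} is exact.
\end{enumerate}
When they hold, \eqref{eq:fp} splits.
\end{corollary}

\begin{proof}
Theorem \ref{th:max} gives (i)$\Leftrightarrow$(ii). For $F\in\Inv^{\ast_\varphi}(D)$, the inclusion $F\subseteq k$ identifies $F_k$ with $k$, and $\varphi^{-1}(F)=\Gamma(T,F,1)$. Thus $(\gamma,\beta)[\varphi^{-1}(F)]=([F],0)$. Under (ii), $\alpha$ is therefore the inclusion of the first summand, which gives (iii) and the splitting. Under (iii), $\gamma\alpha$ is the identity. So $\gamma$ is injective on $\Ima\alpha=\Ker\beta$, and (ii) follows.
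\end{proof}

The necessity of (U) goes back to \cite[Theorem 2.3 and Remark 2.7]{fg}. For the local class groups, even this condition can be dropped.

\begin{corollary}\label{cor:local}
For every pullback of type $(\square)$ and every star operation $\ast$ on $R$,
$$\G^\ast(R)\cong\G^{\ast_\varphi}(D)\oplus\G^{(\ast)_T}(T).$$
\end{corollary}

\begin{proof}
The sequence \eqref{eq:ses} for $d$ embeds in the one for $\ast$, and the two have the same first term. Pass to the quotients.
\end{proof}

\begin{remark}
For $\ast$ of finite type, a short exact sequence also holds whenever $M=(R:T)$ and $\dim E=0$. Indeed, let $I\in\FF$ be finitely generated. Since $M$ is closed, $IE$ and its powers have zero annihilator in $E$. Since $\dim E=0$, some power of $IE$ is generated by an idempotent. Hence $IE=E$. As $\Pic(E)=0$, Lemma \ref{le:max}(1) and Theorem \ref{th:mv} give the exact sequence
$$0\to\U(E)/\varphi(\U(T))\U(D)\to\Cl^\ast(R)\to\Cl^\ast(D)\oplus\Cl^\ast(T)\to0.$$
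\end{remark}

We now show that the extension \eqref{eq:ses} is subject to no restriction. For this we need a presentation of its middle term. In type $(\square)$, extend $\varphi$ to $T_M$ and put
$$\Inv_M:=\{J\in\Inv^{(\ast)_T}(T)\mid JT_M=T_M\}.$$
This is a subgroup, because $T_M$ is closed by (e) and $JJ^{-1}\not\subseteq M$ for all $J\in\Inv^{(\ast)_T}(T)$.

\begin{lemma}\label{le:pres}
In type $(\square^+)$, the map
$$\Theta:\Inv_M\times\Inv^{\ast_\varphi}(D)\to\Cl^\ast(R),\qquad(J,F)\mapsto[\{x\in J\mid\varphi(x)\in F\}],$$
is a surjective homomorphism with kernel $\{(xT,\varphi(x)D)\mid x\in\U(T_M)\}$. Moreover, $(\gamma,\beta)\Theta(J,F)=([F],[J])$.
\end{lemma}

\begin{proof}
Identify $J_k$ with $k$ by means of $\varphi$, and $F_k$ with $k$ by means of the inclusion. These identifications respect products, and $\rho\Theta(J,F)$ is the class of $(J,F,1)$. So $\Theta$ is a homomorphism and the last formula holds. The datum $(J,F,1)$ is trivial if and only if there are $x$ and $y$ with $J=xT$, $F=yD$ and $\varphi(x)=y$. This gives the kernel.

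In an arbitrary datum $(J,F,h)$, we may take $J$ and $F$ to be fractional ideals. The ideal $JT_M$ is invertible, hence principal, so after scaling $J\in\Inv_M$. Then $h$ is multiplication by some $u\in k^\bullet$. As $k$ is the quotient field of $D$, the datum is isomorphic to $(J,uF,1)$.
\end{proof}

The construction below adapts the familiar realization of class groups by monoid algebras (cf.\ Chouinard \cite{ch}).

\begin{theorem}\label{th:real}
Let $0\to C\to G\to C_1\oplus C_2\to0$ be any exact sequence of abelian groups. There is a pullback of type $(\square^+)$, with $D$ and $T$ Krull domains, such that \eqref{eq:ses} is isomorphic to this sequence for every star operation $\ast$ on $R$. The isomorphism takes $\Cl^{\ast_\varphi}(D)$ to $C_1$ and $\Cl^{(\ast)_T}(T)$ to $C_2$.
\end{theorem}

\begin{proof}
Let $G_i$ be the preimage of $C_i$ in $G$. Then $G_1+G_2=G$ and $G_1\cap G_2=C$. For the basic facts on Krull domains used below, see \cite{fo}.

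\claim{1}{There are a Krull domain $D$, not a field, whose divisorial ideals are invertible, and a surjective homomorphism $\mu:\Inv(D)\to G_1$ with $\mu^{-1}(C)=\Prin(D)$.}

By Claborn's theorem \cite{cl}, $C_1$ is the class group of a Dedekind domain $D_0$. The polynomial ring $D:=D_0[Z_c\mid c\in C]$ is a Krull domain, and extension of ideals identifies its divisor class group with $C_1$. So its divisorial ideals are invertible, and $\Inv(D)$ is free on the primes of height one. Put $\mu(Z_cD):=c$, and send every other such prime to a lift in $G_1$ of its class. This proves the claim.

Let $k$ be the quotient field of $D$ and let $\Lambda:=G_2\times\{1,\dots,6\}$. Take indeterminates $X_\lambda$ for $\lambda\in\Lambda$ and $Y_y$ for $y\in k^\bullet$. For $g\in G_2$, consider the irreducible polynomial
$$f_g:=X_{g,1}X_{-g,2}+X_{g,3}X_{-g,4}-X_{g,5}X_{-g,6}.$$
Grade the factorial domain
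$$S:=\mathbb Z[X_\lambda,\,Y_y^{\pm1},\,f_g^{-1}\mid\lambda\in\Lambda,\ y\in k^\bullet,\ g\in G_2]$$
by $G_2$, with $\deg X_{g,i}:=g$ and $\deg Y_y:=\mu(yD)$. Let $T$ be its subring of degree zero, with quotient field $K$. Then $T=S\cap K$, so $T$ is a Krull domain.

The assignments $X_\lambda\mapsto1$ and $Y_y\mapsto y$ send each $f_g$ to $1$, and so define $\varphi:T\to k$. This map is onto, since $\varphi(X_{-\mu(yD),1}Y_y)=y$. Its kernel $M$ contains $X_{0,1}-1$. We have obtained a pullback of type $(\square^+)$. Let $\ast$ be any star operation on $R$.

Let $\Sigma$ be the group of Laurent monomials $X^aY^b$ of degree zero. Put $W:=\mathbb Z[\Sigma][f_g^{-1}\mid g\in G_2]$ and $\fp_\lambda:=X_\lambda S\cap T$.

\claim{2}{The ideals $\fp_\lambda$ are invertible, and they freely generate a subgroup $\Phi$ of $\Inv_M$ that maps onto the divisor class group of $T$. For $x\in K^\bullet$, we have $xT\in\Phi$ if and only if $x=\pm X^aY^b\prod f_g^{n_g}$ with $X^aY^b\in\Sigma$. In that case $xT=\prod\fp_\lambda^{a_\lambda}$.}

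Each $X_\lambda$ divides a monomial of $T$, so $W$ is the localization of $T$ at $\Sigma\cap T$. In particular, $W\subseteq T_M$. Since $\Sigma$ is free abelian, $W$ is factorial. Its units are the elements $x$ listed in the claim, as one sees in the Laurent polynomial ring with the $f_g$ inverted.

Let $v_\lambda$ be the $X_\lambda$--adic valuation on $K$. Then
$$T=\{x\in W\mid v_\lambda(x)\ge0\text{ for all }\lambda\}.$$
Choose $\lambda'\ne\lambda$ with $\deg X_{\lambda'}=\deg X_\lambda$. The element $X_{\lambda'}/X_\lambda$ shows that $v_\lambda$ has value group $\mathbb Z$ and cannot be omitted. Hence the $\fp_\lambda$ are distinct primes of height one, with valuations $v_\lambda$, and they are precisely the primes of height one that meet $\Sigma\cap T$. By Nagata's theorem, their classes generate the kernel of $\Cl^v(T)\to\Cl^v(W)=0$.

If $g=\deg X_\lambda$, then $X_\lambda X_{-g,j}\in\fp_\lambda$ and $X_{g,i}/X_\lambda\in\fp_\lambda^{-1}$ for all $i$ and $j$. So $\fp_\lambda\fp_\lambda^{-1}$ contains the unit $f_g$, and $\fp_\lambda$ is invertible. Finally, $\fp_\lambda W=W$, and $xT\in\Phi$ if and only if $x\in\U(W)$. The claim follows.

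Define a surjection $\nu:\Phi\to G_2$ by $\nu(\fp_\lambda):=\deg X_\lambda$, and set
$$\psi:\Phi\times\Inv(D)\to G,\qquad\psi(J,F):=\nu(J)+\mu(F).$$
Then $\psi$ is onto. Note that $\Inv^{\ast_\varphi}(D)=\Inv(D)$ by Claim 1. By Claim 2 and Lemma \ref{le:pres}, the restriction $\Theta_0$ of $\Theta$ to $\Phi\times\Inv(D)$ is also onto.

\claim{3}{$\Ker\psi=\Ker\Theta_0$.}

For $x$ as in Claim 2, we have $\psi(xT,\varphi(x)D)=\deg X^a+\deg Y^b=0$. Conversely, let $\psi(J,F)=0$, with $J=\prod\fp_\lambda^{a_\lambda}$. Then $\mu(F)\in G_1\cap G_2=C$, so $F=yD$ for some $y\in k^\bullet$. The monomial $x:=X^aY_y$ has degree zero, and $(J,F)=(xT,\varphi(x)D)$.

Thus $\psi$ induces an isomorphism $\Cl^\ast(R)\to G$. It carries $\Ker\beta=\Theta_0(\{T\}\times\Inv(D))$ onto $G_1$, and $\Ker\gamma=\Theta_0(\Phi\times\Prin(D))$ onto $G_2$. Since $G/G_2=C_1$ and $G/G_1=C_2$, it gives the required isomorphism of sequences.
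\end{proof}

For instance, one can have $\Cl^\ast(R)\cong\mathbb Z$, $\Cl^{\ast_\varphi}(D)\cong\mathbb Z/2\mathbb Z$ and $\Cl^{(\ast)_T}(T)\cong\mathbb Z/3\mathbb Z$. Then neither of the last two groups embeds in the first.

We return to type $(\Diamond)$. To apply Theorem \ref{th:mv}, one needs only the dense ideals of $T$, $D$ and $E$. An ideal of $E$ is dense if and only if its intersection with $D$ is dense, so it suffices to consider $D$ and $T$. We determine their dense ideals for the $v$-- and $t$--operations. Let $\mathcal G_v$ be the set of ideals $\fa$ of $D$ with $(D:_E\fa)=D$. Let $\mathcal G_t$ be the set of ideals of $D$ that contain a finitely generated member of $\mathcal G_v$.

The hypothesis of the next theorem does not restrict $R$. Indeed, replacing $M$ by $M':=(R:T)$ and $T$ by $T':=(M':M')$ gives a pullback with the same $R$, and $M'=(R:T')$.

\begin{theorem}\label{th:tv}
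Suppose either that $M$ is maximal in $T$, or that $T=(M:M)$ and $M$ is prime in $T$ or equal to $(R:T)$. Let $\star\in\{v,t\}$ and $\ast=\star_R$. Then $T$ is closed, and the following hold.
\begin{enumerate}
\item[(1)] A nonzero ideal $I$ of $R$ is dense if and only if $(IT)^{\star_T}=T$ and $\varphi(I)\in\mathcal G_\star$.
\item[(2)] An ideal $\fa$ of $D$ is dense if and only if $\fa\in\mathcal G_\star$ and $\varphi^{-1}(\fa E)^{\star_T}=T$. The last condition is superfluous if $\star=v$, or if $M$ is maximal, or if $(T:M)=(T:M_0)$ for a finitely generated ideal $M_0\subseteq M$ of $T$.
\item[(3)] A nonzero ideal $N$ of $T$ is dense if and only if $N^{\star_T}=T$ and $\varphi(N)\cap D$ is dense in $D$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first show that $T$ is closed for every star operation on $R$. For maximal $M$, this is Lemma \ref{le:max}(1). In the other cases $\wh M=M$, because $M$ is either divisorial in $R$ or a prime of $R$ containing no member of $\FF$. Then $\wh TM\subseteq\wh M=M$, so $\wh T\subseteq(M:M)=T$.

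(1) If $(R:I)=R$, then $(T:IT)=T$, since $T$ is closed for $v_R$. Whenever $(T:IT)=T$, we have $(R:I)\subseteq T$, and so $(R:I)=\varphi^{-1}\big((D:_E\varphi(I))\big)$. This proves (1) for $v$. For $t$, apply it to the finitely generated subideals of $I$.

(2) The equivalence is (1) for $I:=\varphi^{-1}(\fa)$, since $IT=\varphi^{-1}(\fa E)$. Let $\fa\in\mathcal G_v$. Then $\fa\ne0$, since $D\ne E$. If $M$ is maximal, it follows that $IT=T$.

In the other cases, $\fa$ has zero annihilator in $E$. This is clear if $M$ is prime. If $M=(R:T)$, it holds because the annihilator is an ideal of $E$ contained in $D$. Now let $x\in(T:IT)$. Then $xM\subseteq T$ and $I(xM)\subseteq M$. Hence $xM\subseteq M$ and $x\in T$. Thus $(IT)^{v_T}=T$.

Finally, suppose that $\fa\in\mathcal G_t$ and that $M_0$ exists. Choose a finitely generated $I_0\subseteq I$ with $\varphi(I_0)\in\mathcal G_v$. By what we have just proved, $(T:I_0T+M_0)=(T:I_0T+M)=T$. So $(IT)^{t_T}=T$.

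(3) Put $I:=N\cap R$. Then $\varphi(I)=\varphi(N)\cap D$, and $N$ is dense if and only if $I$ is. If $I$ is dense, then so is $\varphi(I)$, and $N^{\star_T}=T$ by (1). Conversely, under the stated conditions $I+M$ is dense. By (1), $\varphi(I)\in\mathcal G_\star$ and $(IT+M)^{\star_T}=T$. Since $N(IT+M)\subseteq IT$, we get $(IT)^{\star_T}=T$. So $I$ is dense by (1).
\end{proof}

\begin{corollary}
For every pullback of type $(\square)$ and for $\star\in\{v,t\}$, there is an exact sequence
\begin{multline*}
0\to k^\bullet/\varphi(\U(T))\U(D)\to\Cl^\star(R)\\
\to\Cl^\star(D)\oplus\{[J]\in\Cl^\star(T)\mid JJ^{-1}\not\subseteq M\}\to0.
\end{multline*}
\end{corollary}

\begin{proof}
For a nonzero ideal $\fa$ of $D$ we have $(D:_k\fa)=\fa^{-1}$. By Theorem \ref{th:tv}, $\fa$ is dense if and only if $\fa^{\star_D}=D$. By the same theorem, an ideal $N$ of $T$ is dense if and only if $N\not\subseteq M$ and $N^{\star_T}=T$. Now apply Lemmas \ref{le:dom} and \ref{le:max}(2) and Theorem \ref{th:max}.
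\end{proof}

\begin{example}\label{ex:poly}
Let $A\subsetneq B$ be any extension of domains and let $R:=A+XB[X]$. Theorem \ref{th:tv} applies with $T=B[X]$, $M=XT$, $D=A$ and $E=B$. For $\star\in\{v,t\}$, the dense ideals of $A$ are exactly the members of $\mathcal G_\star$.

Suppose, for example, that $B$ is factorial and that $B\cap L=A$, where $L$ is the quotient field of $A$. Then $\mathcal G_\star$ consists of all the nonzero ideals of $A$. Hence $\wh A=L$ and $\wh B=B_{A\setminus\{0\}}$. Moreover, $\Cl^\ast(A)=0$ and $\Cl^\ast(T)\subseteq\Cl^v(T)=0$. Theorem \ref{th:mv} gives
$$\Cl^t(R)\cong\Cl^v(R)\cong\U(B_{A\setminus\{0\}})/\U(B)L^\bullet.$$

For $A=\mathbb C[Y^2]$ and $B=\mathbb C[Y]$, this group is $\mathbb C(Y)^\bullet/\mathbb C(Y^2)^\bullet$, which has infinite rank. (This particular $R$ is the pinch point surface, which is also covered by \cite{hp}.) Yet $\varphi(\U(T))=\U(E)$, and every ordinary star class group of the factorial domains $D$, $T$ and $E$ is zero. So for nonmaximal $M$ the group $\U(\wh E)$ in Theorem \ref{th:mv} cannot be replaced by $\U(E)$, whichever star operations one puts on $D$, $T$ and $E$.
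\end{example}

\end{document}
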